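\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DT}{\mathcal{D}_T}
\newcommand{\CT}{\mathcal{C}_T}
\newcommand{\DL}{\mathcal{D}_L}
\newcommand{\CL}{\mathcal{C}_L}
\newcommand{\EL}{\mathcal{E}_L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Localization $C^*$-algebras and stopped paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dadarlat, Willett and Wu that
identifies $KK$-theory with the $K$-theory of a localization algebra.
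The isomorphism is the boundary map of a single extension, whose middle
term has zero $K$-theory by one Eilenberg swindle with stopped paths.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a separable unital $C^*$-algebra $A$ acts unitally on a
separable Hilbert space $H$, and that $e$ is a projection commuting with
$A$ modulo compact operators. If $(x_t)_{t\geq 0}$ is a continuous
quasicentral approximate unit for $K(H)$, then the path
$e_t=(1-x_t)e(1-x_t)$ has two properties: it asymptotically commutes with
$A$, and it is constant modulo compact operators. Hence $\exp(2\pi i e_t)$
is a path of unitaries in $1+K(H)$ that asymptotically commutes with $A$.
This passage from a $K$-homology cycle to a path of unitaries is a boundary
map in $K$-theory. To prove that it is an isomorphism, one only has to show
that the algebra of all paths with these two properties has zero $K$-theory.

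The description of $K$-homology by such paths originates in Yu's
localization algebras for simplicial complexes \cite{Yu}. Qiao and Roe
\cite{QR} treated proper metric spaces. Dadarlat, Willett and Wu \cite{DWW}
extended the method of \cite{QR} to $KK(A,B)$ for arbitrary separable $A$
and $B$, and their theorem underlies the controlled $KK$-theory of Willett
and Yu \cite{WY}. Here we prove that theorem along the lines of the previous
paragraph.

To state it, put $T=[0,\infty)$, write $C_u$ for bounded uniformly
continuous functions, and let $H_B=\ell^2\otimes B$. For a representation
$\pi\colon A\to L(H_B)$, the localization algebra $\CL(\pi)$ is the set of
$f\in C_u(T,L(H_B))$ satisfying
\[
[f,\pi(a)]\in C_0(T,K(H_B)),\qquad \pi(a)f\in C_u(T,K(H_B))
\qquad (a\in A).
\]
The result \cite[Theorem~4.4]{DWW} says that if $A$ and $B$ are separable
and $\pi$ is absorbing, then there are canonical isomorphisms
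\begin{equation}\label{eq:main}
KK_i(A,B)\cong K_i(\CL(\pi)),\qquad i=0,1.
\end{equation}

Both the proof in \cite{DWW} and ours start from Paschke duality, which
identifies $KK_i(A,B)$ with $K_{i+1}(\Q(\pi))$ for a dual algebra $\Q(\pi)$.
In \cite{DWW}, the route from $\Q(\pi)$ to $\CL(\pi)$ passes through five
auxiliary algebras of paths. Three of them are shown to have zero
$K$-theory, one by a swindle with the translates $f(t+n)$ and two by a
swindle with the translates $f(t-n)$. In addition, two quotients are
identified by means of quasicentral approximate units for algebras of paths,
and different representations are compared by an asymptotic unitary form of
Voiculescu's theorem.

We use one auxiliary algebra $\EL(\pi)$, which fits into an extension
\[
0\to\CL(\pi)\to\EL(\pi)\to\Q(\pi)\to0 .
\]
Neither of the two swindles above applies to $\EL(\pi)$: the first destroys
constancy modulo compact operators, and the second destroys asymptotic
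commutation. The main observation of this paper is that the direct sum of the
\emph{stopped paths}
\[
t\mapsto f(\max(t,n)),\qquad n=0,1,2,\dots,
\]
retains both properties. The $n$th path only takes values of $f$ at times
$\geq n$, where the commutators are small, and at any given time only
finitely many of the paths have started to move.

To our knowledge the algebra $\EL(\pi)$ and this swindle are new. The other
ingredients are borrowed. The use of uniform continuity to shift an infinite
sum by a homotopy comes from \cite[Propositions~3.5 and~3.6]{QR}. Lifting by
a quasicentral approximate unit is a special case of the argument for
\cite[Proposition~4.2]{DWW}. Making compact errors small by moving along an
infinite repeat is a standard device; see \cite{DE} and compare \cite{GR}.
We note that Willett and Yu \cite[Section~2]{WY} report an apparent gap in
the proof of the Voiculescu-type theorem in \cite{DWW}, and therefore state
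\eqref{eq:main} only for infinite repeats of absorbing representations. Our
proof applies to every absorbing representation.

Section~\ref{sec:abs} constructs the isometry that we need, and
Section~\ref{sec:ext} constructs the extension. Section~\ref{sec:dual}
contains the swindle, deduces \eqref{eq:main}, and checks that the
isomorphism is the one in \cite{DWW}. Paschke duality is quoted there, as it
is in \cite{DWW}. For completeness, Section~\ref{sec:inv} recalls its
standard proof in our conventions.

\section{Absorbing representations}\label{sec:abs}

Throughout, $A$ and $B$ are separable $C^*$-algebras. A representation is a
$*$-homomorphism $\sigma\colon A\to L(F)$, possibly degenerate, where $F$ is
a countably generated Hilbert $B$-module. The letters $L$ and $K$ denote
adjointable and compact operators, and $\sigma^\infty$ is the infinite
repeat of $\sigma$ on $F^\infty=\bigoplus_{n\geq0}F$.

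For operators we write $b\equiv c$ if $b-c$ is compact. For bounded
continuous functions $f,g\colon T\to L(F,F')$ we write $f\sim g$ if
$f-g\in C_0(T,K(F,F'))$. Operators are regarded as constant functions. Both
relations are compatible with sums, products and adjoints.

\begin{definition}\label{def:abs}
A representation $\pi\colon A\to L(H_B)$ is \emph{absorbing} if for each
representation $\sigma\colon A\to L(F)$ there is an isometry
$V\in L(F,H_B)$ with $V\sigma(a)\equiv\pi(a)V$ for all $a\in A$. When $A$
and $\pi$ are both unital, this is required only for unital $\sigma$.
\end{definition}

The definition in \cite[Definition~2.1]{DWW} asks for a sequence of such
isometries whose errors tend to zero in norm. So every representation that
is absorbing in that sense is covered. Absorbing representations always
exist, by a theorem of Thomsen \cite{Th}.

\begin{lemma}\label{lem:y}
Let $\sigma\colon A\to L(F)$ be a representation. There is a positive
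contraction $y\in C_u(T,L(F))$ with the following properties.
\begin{enumerate}
\item[(a)] $y(t)\equiv1$ for all $t$, and $[y,\sigma(a)]\sim0$ for all $a$.
\item[(b)] If $\rho\colon A\to L(F')$ is a representation and $b\in L(F,F')$
satisfies $b\sigma(a)\equiv\rho(a)b$ for all $a$, then
$by\sigma(a)\sim\rho(a)by$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The separable algebra $K(F)$ has an approximate unit $(x_n)_{n\geq0}$ of
positive contractions with $\|[x_n,\sigma(a)]\|\to0$ for all $a$
\cite[Section~1]{Ar}. Put $y(n)=1-x_n$ and interpolate linearly. Then $y$ is
Lipschitz and satisfies (a). For $k\in K(F,F')$ we have
$\|ky(t)\|^2\leq\|k^*ky(t)\|\to0$, so $ky\sim0$. Hence
$by\sigma(a)\sim b\sigma(a)y\sim\rho(a)by$.
\end{proof}

The next lemma will let us fit infinitely many copies of $\pi$ into one. If
$\pi$ is itself an infinite repeat, a constant unitary does this.

\begin{lemma}\label{lem:w}
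If $\pi$ is absorbing, there is an isometry
$w\in C_u(T,L(H_B^\infty,H_B))$ such that
\[
w\pi^\infty(a)\sim\pi(a)w\quad\text{and}\quad w(t)\equiv w(0)
\qquad(a\in A,\ t\in T).
\]
\end{lemma}

\begin{proof}
Write $F=H_B^\infty$ and $\sigma=\pi^\infty$. Choose an isometry
$V\in L(L^2(T)\otimes F,H_B)$ such that
$k_a=V(1\otimes\sigma(a))-\pi(a)V$ is compact for all $a$. The isometries
\[
r_t\colon F\to L^2(T)\otimes F,\qquad r_t\xi=\chi_{[t,t+1]}\otimes\xi,
\]
intertwine $\sigma$ with $1\otimes\sigma$ and satisfy
$\|r_t-r_s\|^2\leq2|t-s|$. As $t\to\infty$ we have $r_t^*\eta\to0$ for every
vector $\eta$, as one sees on elementary tensors. Thus $\|kr_t\|\to0$ for
rank one operators $k$, and so for all compact $k$.

Put $b=Vr_0$ and $v(t)=Vr_{t+1}$. These are isometries with $b^*v(t)=0$.
Since $Vr_t\sigma(a)-\pi(a)Vr_t=k_ar_t$, they satisfy
$b\sigma(a)\equiv\pi(a)b$ and $v\sigma(a)\sim\pi(a)v$. Take $y$ from
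Lemma~\ref{lem:y} for $\sigma$, and set
\[
z=(1-y^2)^{1/2},\qquad w=by+vz .
\]
Then $w^*w=y^2+z^2=1$. By Lemma~\ref{lem:y}(a) and functional calculus,
$z\in C_u(T,K(F))$ and $[z,\sigma(a)]\sim0$. Hence $w(t)\equiv b$ for all
$t$, and $vz\sigma(a)\sim\pi(a)vz$. Finally, $by\sigma(a)\sim\pi(a)by$ by
Lemma~\ref{lem:y}(b).
\end{proof}

\section{An extension of the dual algebra}\label{sec:ext}

A representation $\sigma\colon A\to L(F)$ determines a $C^*$-algebra, an
ideal in it, and a quotient:
\begin{align*}
\D(\sigma)&=\{d\in L(F):[d,\sigma(a)]\equiv0\text{ for all }a\in A\},\\
\C(\sigma)&=\{d\in\D(\sigma):\sigma(a)d\equiv0\text{ for all }a\in A\},\\
\Q(\sigma)&=\D(\sigma)/\C(\sigma).
\end{align*}

\begin{definition}
The algebra $\EL(\sigma)$ consists of those $f\in C_u(T,L(F))$ such that,
for all $a\in A$ and $t\in T$,
\begin{gather}
[f,\sigma(a)]\sim0,\tag{E1}\label{E1}\\
\sigma(a)f(t)\equiv\sigma(a)f(0).\tag{E2}\label{E2}
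\end{gather}
\end{definition}

Condition \eqref{E1} defines a unital $C^*$-algebra of functions with values
in $\D(\sigma)$. For such a function, \eqref{E2} says that the image of
$f(t)$ in $\Q(\sigma)$ does not depend on $t$. So $\EL(\sigma)$ is a unital
$C^*$-algebra, and taking this image defines a $*$-homomorphism
$q\colon\EL(\sigma)\to\Q(\sigma)$.

\begin{proposition}\label{prop:ext}
For every representation $\pi\colon A\to L(H_B)$, the sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\CL(\pi)\longrightarrow\EL(\pi)
\stackrel{q}{\longrightarrow}\Q(\pi)\longrightarrow0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
The kernel of $q$ consists of those $f\in C_u(T,L(H_B))$ that satisfy
\eqref{E1} and have $\pi(a)f(t)$ compact for all $a$ and $t$. This is
$\CL(\pi)$. For surjectivity, let $d\in\D(\pi)$ and take $y$ from
Lemma~\ref{lem:y} for $\pi$. Then $dy$ satisfies \eqref{E1} and
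$dy(t)\equiv d$ for all $t$. So $dy\in\EL(\pi)$ lifts the class of $d$.
\end{proof}

\section{The duality isomorphism}\label{sec:dual}

Besides homotopy invariance and the six-term sequence, we use two elementary
facts about $K$-theory \cite[Section~4.6]{HR}. Here
$\varphi,\psi\colon C\to D$ are $*$-homomorphisms and $\Ad u(d)=udu^*$.
\begin{enumerate}
\item[(K1)] If $\varphi(C)\psi(C)=0$, then
$(\varphi+\psi)_*=\varphi_*+\psi_*$.
\item[(K2)] If $u\in D$ is a partial isometry with
$u^*u\varphi(c)=\varphi(c)$ for all $c$, then
$(\Ad u\circ\varphi)_*=\varphi_*$.
\end{enumerate}

\begin{proposition}\label{prop:zero}
If $\pi$ is absorbing, then $K_*(\EL(\pi))=0$.
\end{proposition}

\begin{proof}
Write $t\vee r=\max(t,r)$. For $f\in\EL(\pi)$ and $s\in[0,1]$, define an
operator on $H_B^\infty$ by
\[
\Psi_s(f)(t)=\diag\bigl(f(t\vee s),\ f(t\vee(s+1)),\ f(t\vee(s+2)),\ \dots\bigr).
\]
This is bounded by $\|f\|$. It is uniformly continuous in the pair $(s,t)$,
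because $f$ is uniformly continuous and
\[
|t\vee(s+n)-t'\vee(s'+n)|\leq\max(|t-t'|,|s-s'|).
\]

We claim that $\Psi_s(f)\in\EL(\pi^\infty)$. Fix $a\in A$ and put
$\varepsilon(r)=\sup_{t\geq r}\|[f(t),\pi(a)]\|$, which decreases to $0$.
The $n$th diagonal entry of $[\Psi_s(f)(t),\pi^\infty(a)]$ is compact and
has norm at most $\min(\varepsilon(n),\varepsilon(t))$. So this commutator
is compact and has norm at most $\varepsilon(t)$, which proves \eqref{E1}.
The $n$th diagonal entry of
$\pi^\infty(a)\bigl(\Psi_s(f)(t)-\Psi_s(f)(0)\bigr)$ is
\[
\pi(a)\bigl(f(t\vee(s+n))-f(s+n)\bigr).
\]
This is compact for every $n$ and zero for $n\geq t$, which proves
\eqref{E2}. Thus $(\Psi_s)_{s\in[0,1]}$ is a homotopy of $*$-homomorphisms
$\EL(\pi)\to\EL(\pi^\infty)$.

Let $w$ be as in Lemma~\ref{lem:w}. Then $\Ad w$ maps $\EL(\pi^\infty)$ into
$\EL(\pi)$, since for $g\in\EL(\pi^\infty)$ we have
\begin{gather*}
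\pi(a)wgw^*\sim w\pi^\infty(a)gw^*\sim wg\pi^\infty(a)w^*\sim wgw^*\pi(a),\\
\pi(a)w(t)g(t)w(t)^*\equiv w(0)\pi^\infty(a)g(0)w(0)^*\quad\text{for all }t.
\end{gather*}
So $\Phi_s=\Ad w\circ\Psi_s$ is a homotopy of endomorphisms of $\EL(\pi)$.

By definition $\Psi_0(f)=\diag(f,\Psi_1(f))$. In other words,
$\Psi_0(f)=JfJ^*+S\Psi_1(f)S^*$, where $J\colon H_B\to H_B^\infty$ is the
inclusion of the initial summand and $S$ is the unilateral shift on
$H_B^\infty$. Therefore
\[
\Phi_0=\Ad u_1+\Ad u_2\circ\Phi_1,\qquad u_1=wJ,\quad u_2=wSw^*.
\]
As $J$ and $S$ intertwine the representations exactly, $u_1$ and $u_2$
belong to $\EL(\pi)$. They satisfy $u_1^*u_1=1$, $u_2^*u_2=ww^*=\Phi_1(1)$
and $u_1^*u_2=0$. Homotopy invariance, (K1) and (K2) now give
\[
(\Phi_1)_*=(\Phi_0)_*=\id+(\Phi_1)_* .
\]
Hence the identity map of $K_*(\EL(\pi))$ is zero.
\end{proof}

Let $\sigma$ be a representation. A lift of a projection in
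$M_n(\Q(\sigma))=\Q(\sigma^{\oplus n})$ defines an odd Kasparov cycle, and a
lift of a unitary defines an even one. Homotopies lift to operator
homotopies, so we obtain homomorphisms
\[
\Theta_\sigma\colon K_{i+1}(\Q(\sigma))\to KK_i(A,B),\qquad i\in\mathbb{Z}/2.
\]

\begin{theorem}[{Paschke duality; \cite{Pa}, \cite[Remarque~2.8]{Sk},
\cite[Theorem~3.2]{Th}}]\label{thm:paschke}
If $\pi$ is absorbing, then $\Theta_\pi$ is an isomorphism for $i=0,1$.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $A$ and $B$ are separable and that $\pi\colon A\to L(H_B)$ is
absorbing. If $\partial$ is the boundary map of \eqref{eq:ext}, then
\[
\alpha=\partial\circ\Theta_\pi^{-1}\colon KK_i(A,B)\longrightarrow
K_i(\CL(\pi))
\]
is an isomorphism for $i=0,1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:zero} and the six-term exact sequence of
\eqref{eq:ext}, the map $\partial\colon K_{i+1}(\Q(\pi))\to K_i(\CL(\pi))$
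is an isomorphism.
\end{proof}

The definition of $\alpha$ involves no choices, and it gives the same map as
\cite[Theorem~4.4]{DWW}. To see this, let $\DL(\pi)$ be the algebra defined
by \eqref{E1} alone, and put $\DT(\pi)=C_u(T,\D(\pi))$ and
$\CT(\pi)=C_u(T,\C(\pi))$. The map in \cite{DWW} is
$\partial'\eta_*^{-1}\iota_*\Theta_\pi^{-1}$, where $\partial'$ is the
boundary map for the ideal $\CL(\pi)\subset\DL(\pi)$, and
\[
\Q(\pi)\stackrel{\iota}{\longrightarrow}\DT(\pi)/\CT(\pi)
\stackrel{\eta}{\longleftarrow}\DL(\pi)/\CL(\pi)
\]
are induced by inclusions. The inclusion $\EL(\pi)\subset\DL(\pi)$ induces a
map $\lambda\colon\Q(\pi)\to\DL(\pi)/\CL(\pi)$. We have $\eta\lambda=\iota$
by \eqref{E2}, and $\partial=\partial'\lambda_*$ by naturality. So the two
maps agree.

Recall that a representation on a separable Hilbert space is \emph{ample} if
it is nondegenerate and no nonzero element acts as a compact operator. By
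Voiculescu's theorem \cite{Vo}, ample representations are absorbing for
$B=\mathbb{C}$. This gives \cite[Theorem~4.5]{DWW}.

\begin{corollary}
If $\pi$ is an ample representation of a separable $C^*$-algebra $A$, then
$\alpha\colon K^i(A)\to K_i(\CL(\pi))$ is an isomorphism for $i=0,1$.\qed
\end{corollary}

\section{An inverse to the Paschke map}\label{sec:inv}

The sources for Theorem~\ref{thm:paschke} differ in their conventions on
units and parity. We therefore recall the usual proof, which shows that
Definition~\ref{def:abs} suffices in all cases. Nothing in this section is
new; compare \cite[Section~8.4]{HR} and \cite[Section~3]{Th}.

An odd cycle is a pair $(\sigma,e)$, where $e\in\D(\sigma)$ maps to a
projection in $\Q(\sigma)$. An even cycle is a triple
$(\sigma_0,\sigma_1,u)$ such that for all $a\in A$,
\[
u\sigma_0(a)\equiv\sigma_1(a)u,\qquad \sigma_0(a)(u^*u-1)\equiv0,\qquad
\sigma_1(a)(uu^*-1)\equiv0 .
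\]
A cycle is degenerate if the operators required to be compact are zero. The
group $KK_i(A,B)$ is the set of cycles of parity $i$ modulo the equivalence
relation generated by unitary equivalence, norm-continuous homotopy of the
operator, and addition of degenerate cycles; see \cite{Ka} and
\cite[Section~17.5 and Theorem~18.5.3]{Bl}. Call a cycle \emph{balanced} if
it is odd, or if it is even with $\sigma_0=\sigma_1$. A balanced cycle is
thus a pair $(\sigma,d)$, and it has a class $[d]\in K_{i+1}(\Q(\sigma))$.

\begin{proof}[Proof of Theorem~\ref{thm:paschke}]
For each representation $\sigma\colon A\to L(F)$ there is $v\in L(F,H_B)$
with
\[
v\sigma(a)\equiv\pi(a)v,\qquad\sigma(a)v^*v=\sigma(a)\qquad(a\in A).
\]
(If $A$ and $\pi$ are unital, apply Definition~\ref{def:abs} on
$\sigma(1)F$ and extend by zero.) Since $v^*v-1\in\C(\sigma)$, the map
$\Ad v$ induces a $*$-homomorphism $\Q(\sigma)\to\Q(\pi)$. Let $\tau_\sigma$
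be the induced map on $K$-theory. Another choice $v'$ gives the same map, by
(K2) applied to the image of $v'v^*$ in $\Q(\pi)$. In particular
\begin{equation}\label{eq:tau}
\tau_\pi=\id,\qquad \tau_{\sigma\oplus\rho}\circ j_*=\tau_\sigma,
\end{equation}
where $j\colon\Q(\sigma)\to\Q(\sigma\oplus\rho)$ is the corner inclusion.

For a balanced cycle put $\tau(\sigma,d)=\tau_\sigma[d]$. This is invariant
under unitary equivalence and operator homotopy, and it is additive by
\eqref{eq:tau}. It vanishes on a degenerate cycle $c$, because the infinite
repeat $c^\infty$ is then a cycle and $c\oplus c^\infty\cong c^\infty$.

For a general even cycle, choose a representation $\rho$ and a unitary $W$
with $W(\sigma_1\oplus\rho)W^*=\sigma_0\oplus\rho$. For instance, one can
take $\rho=(\sigma_0\oplus\sigma_1)^\infty$. Then
$(\sigma_0\oplus\rho,W(u\oplus1))$ is an equivalent balanced cycle, and we
put
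\[
\tau(\sigma_0,\sigma_1,u)=\tau\bigl(\sigma_0\oplus\rho,\,W(u\oplus1)\bigr).
\]
Replacing $W$ by $W'$ adds $\tau(\sigma_0\oplus\rho,W'W^*)$, which is zero
because this cycle is degenerate. Replacing $(\rho,W)$ by
$(\rho\oplus\rho',W\oplus1)$ adds a degenerate summand. So the choices do
not matter, and the properties in the previous paragraph carry over to all
even cycles. In either parity we obtain a homomorphism
$\tau\colon KK_i(A,B)\to K_{i+1}(\Q(\pi))$. Applying \eqref{eq:tau} to
$\pi^{\oplus n}$ shows that $\tau\Theta_\pi=\id$.

Finally, let $j$ and $j'$ be the corner inclusions of $\Q(\sigma)$ and
$\Q(\pi)$ in $\Q(\sigma\oplus\pi)$. On cycles they only add degenerate
summands. Applying (K2) to
$\left(\begin{smallmatrix}0&0\\v&0\end{smallmatrix}\right)$ gives
$j_*=j'_*\tau_\sigma$, and so
\[
\Theta_\sigma=\Theta_{\sigma\oplus\pi}\,j_*
=\Theta_{\sigma\oplus\pi}\,j'_*\tau_\sigma=\Theta_\pi\tau_\sigma .
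\]
Every class has a balanced representative, so $\Theta_\pi\tau=\id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
W.~Arveson.
\newblock Notes on extensions of $C^*$-algebras.
\newblock {\em Duke Math. J.}, 44(2):329--355, 1977.

\bibitem{Bl}
B.~Blackadar.
\newblock {\em $K$-theory for operator algebras}.
\newblock Second edition, Cambridge University Press, 1998.

\bibitem{DE}
M.~Dadarlat and S.~Eilers.
\newblock Asymptotic unitary equivalence in $KK$-theory.
\newblock {\em $K$-Theory}, 23(4):305--322, 2001.

\bibitem{DWW}
M.~Dadarlat, R.~Willett, and J.~Wu.
\newblock Localization $C^*$-algebras and $K$-theoretic duality.
\newblock {\em Ann. $K$-Theory}, 3(4):615--630, 2018.

\bibitem{GR}
J.~Gabe and E.~Ruiz.
\newblock Absorbing representations with respect to closed operator convex
cones.
\newblock arXiv:1503.07799.

\bibitem{HR}
N.~Higson and J.~Roe.
\newblock {\em Analytic $K$-homology}.
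\newblock Oxford University Press, 2000.

\bibitem{Ka}
G.~G. Kasparov.
\newblock The operator $K$-functor and extensions of $C^*$-algebras.
\newblock {\em Math. USSR--Izv.}, 16:513--572, 1981.

\bibitem{Pa}
W.~L. Paschke.
\newblock $K$-theory for commutants in the Calkin algebra.
\newblock {\em Pacific J. Math.}, 95(2):427--434, 1981.

\bibitem{QR}
Y.~Qiao and J.~Roe.
\newblock On the localization algebra of Guoliang Yu.
\newblock {\em Forum Math.}, 22(4):657--665, 2010.

\bibitem{Sk}
G.~Skandalis.
\newblock Une notion de nucl\'earit\'e en $K$-th\'eorie.
\newblock {\em $K$-Theory}, 1:549--573, 1988.

\bibitem{Th}
K.~Thomsen.
\newblock On absorbing extensions.
\newblock {\em Proc. Amer. Math. Soc.}, 129(5):1409--1417, 2001.

\bibitem{Vo}
D.~Voiculescu.
\newblock A non-commutative Weyl--von Neumann theorem.
\newblock {\em Rev. Roumaine Math. Pures Appl.}, 21:97--113, 1976.

\bibitem{WY}
R.~Willett and G.~Yu.
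\newblock Controlled $KK$-theory and a Milnor exact sequence.
\newblock {\em Doc. Math.}, 31, 2026. arXiv:2011.10906.

\bibitem{Yu}
G.~Yu.
\newblock Localization algebras and the coarse Baum--Connes conjecture.
\newblock {\em $K$-Theory}, 11(4):307--318, 1997.

\end{thebibliography}

\end{document}
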